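\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ric}{\overline{\mathrm{Ric}}}
\newcommand{\Sp}{\mathbb S}

\begin{document}

\title{Escobar's conjecture for differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C20, 58J50, 35P15}
\keywords{Steklov eigenvalue, differential forms, Hodge Laplacian, Bochner curvature, Escobar's conjecture.}

\begin{abstract}
Let $N^n$ be a compact manifold whose boundary has principal curvatures at least $c>0$. We prove that the first Steklov eigenvalue on co-closed $r$-forms, $r\ge1$, is at least $(r+1)c$ if the Bochner curvature $W^r$ is nonnegative. For $1\le r\le n-3$, we show that the inequality can fail when $W^j$ is positive for every $j$ other than $r$ and $n-r$. In this range, the analogue of Escobar's conjecture with $W^{r+1}\ge0$ is therefore true exactly when $n=2r+1$. We also show that the hemisphere does not minimize the first Hodge Laplacian eigenvalue of a convex boundary under lower bounds on the Bochner curvatures, and that the estimate of Raulot and Savo in low degrees has the best constant.
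\end{abstract}
\maketitle

\section{Introduction}

In this paper, we determine which curvature assumptions give the sharp lower bound for the first Steklov eigenvalue on differential forms on a compact Riemannian manifold $(N^n,g)$ with boundary $\Sigma$.

Escobar \cite{E99} conjectured that the first nonzero Steklov eigenvalue on functions is at least $c$ if $\Ric\ge0$ and the principal curvatures of $\Sigma$ are at least $c>0$. Xia and Xiong \cite{XX} proved this when the sectional curvature is nonnegative. Sun, Wang and Wang \cite{SWW} recently disproved the conjecture for all $n\ge3$; see also Girouard and H\'eli\`ere \cite{GH}.

For forms, the role of the Ricci curvature is played by the Bochner curvatures $W^1=\Ric,W^2,\dots,W^{n-1}$. Estimates in terms of these were obtained by Raulot and Savo \cite{RS11,RS12} and Kwong \cite{Kw}. Let $\sigma_{1,r}$ be the first Steklov eigenvalue on co-closed $r$-forms \cite{BS,Ka}, which equals $r+1$ on the unit ball. Xiong \cite{X} proved
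\begin{equation}\label{eq: escobar}
\sigma_{1,r}\ge (r+1)c
\end{equation}
when $W^{r+1}\ge0$, the sectional curvature is nonnegative, and the principal curvatures are at least $c$. He also raised the analogue of Escobar's conjecture for forms, that is, the question of whether the assumption on the sectional curvature can be dropped. Warped products with $\Ric\ge0$ were subsequently studied by Chakradhar \cite{Ch} and by Liu and Xiong \cite{LX}.

Our first result is that \eqref{eq: escobar} holds with no assumption on the sectional curvature, provided that $W^{r+1}$ is replaced by $W^r$. We write $s_r$ for the minimum over $\Sigma$ of the sum of the $r$ smallest principal curvatures.

\begin{theorem}\label{thm: lower}
Let $1\le r\le n-1$. If $W^r\ge0$ and $s_r>0$, then
$$\sigma_{1,r}\ge\frac{r+1}{r}\,s_r .$$
Equality holds on Euclidean balls.
\end{theorem}

For $r\ge n/2$, this already follows from \cite[Theorem 1]{RS12} and the comparison of eigenvalues in \cite{Ka}. Since $W^r$ and $W^{n-r}$ are conjugate by the Hodge star, either of them can be used. Our main result says that the remaining Bochner curvatures, even taken all together, cannot.

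\begin{theorem}\label{thm: main}
Let $1\le r\le n-3$. There is a Riemannian metric on the closed $n$-ball such that $W^j>0$ for every $j\in\{1,\dots,n-1\}\setminus\{r,n-r\}$, the principal curvatures of the boundary are at least $1$, and $0<\sigma_{1,r}<r+1$.
\end{theorem}

The two theorems give a complete answer in these degrees.

\begin{corollary}\label{cor: iff}
Let $1\le r\le n-3$ and $1\le j\le n-1$. The inequality \eqref{eq: escobar} holds for all $(N^n,g)$ with $W^j\ge0$ and principal curvatures at least $c>0$ if and only if $j=r$ or $j=n-r$. In particular, it follows from $W^{r+1}\ge0$ if and only if $n=2r+1$.
\end{corollary}

The same construction applies to the Hodge Laplacian on $\Sigma$. Let $\lambda'_{1,r}$ be its first eigenvalue on exact $r$-forms. If $W^r\ge r(n-r)$ and $\Sigma$ is convex, then Kwong's estimate \cite[Theorem 2.3]{Kw}, which extends that of Choi and Wang \cite{CW}, gives $\lambda'_{1,r}\ge r(n-r)/2$. On the hemisphere, the value is $r(n-r)$. For $r=1$, Wang \cite{W} asked whether the hemisphere gives the true bound. Li and Zhao \cite{LZ}, building on Zhu \cite{Z}, showed that it does not. By duality this also settles $r=n-1$. We treat all the other degrees.

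\begin{theorem}\label{thm: hodge}
Let $2\le r\le n-2$. There is a Riemannian metric on the closed $n$-ball with strictly convex boundary such that $W^j>j(n-j)$ for all $1\le j\le n-1$, and $\lambda'_{1,r}<r(n-r)$.
\end{theorem}

Finally, let $p_{1,r}$ be the first eigenvalue of the Steklov operator of Raulot and Savo. If $W^r\ge0$ and $s_r>0$, they proved in \cite[Theorem 1]{RS12} that $p_{1,r}\ge\frac{r+1}{r}s_r$ for $r\ge n/2$, with equality on balls, and that
\begin{equation}\label{eq: RS}
p_{1,r}>\frac{n-r+1}{n-r}\,s_r\qquad\text{for } r<\frac n2 .
\end{equation}
For $r<n/2$, a ball has the larger ratio $p_{1,r}/s_r=(n+2)/n$ by \cite{RS14}. We prove in Theorem \ref{thm: spindle} that the constant in \eqref{eq: RS} is nevertheless optimal, even for convex domains in $\mathbb R^n$. This also answers a question in \cite{Kw}.

The examples of \cite{SWW,LZ} are small conformal deformations of a ball or a hemisphere. No conformally flat metric with $\Ric\ge0$ can violate \eqref{eq: escobar} for $r\ge1$ (Corollary \ref{cor: lcf}), and our examples are of a different kind. They are thin domains fibred by small, positively curved discs. The curvature of the discs controls all forms except those that are horizontal up to the Hodge star. We then change the shape of the discs from point to point while preserving their volume form. This costs curvature only to second order, but it moves the eigenvalue to first order.

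Two points are left unsettled here. The construction needs discs of dimension at least two, so it gives no converse to Theorem \ref{thm: lower} for $r\ge n-2$. Also, we do not find the best constants in the cases where the sharp inequalities fail.

The plan of the paper is as follows. Section \ref{sec: est} contains the notation and the proof of Theorem \ref{thm: lower}. Theorems \ref{thm: main} and \ref{thm: hodge} are proved in Section \ref{sec: ex}. In Section \ref{sec: app}, we discuss conformally flat metrics, the equality case, and the operator of Raulot and Savo.

\section{Eigenvalue estimates}\label{sec: est}

Throughout, $(N,g)$ is compact, connected and oriented, with smooth boundary $\Sigma$, inclusion $i:\Sigma\to N$ and outward unit normal $\nu$. The operators $\overline\nabla,\overline d,\overline\delta$ act on $N$, and $d,\delta$ act on $\Sigma$. The principal curvatures are the eigenvalues of $S=\overline\nabla\nu$. The extension $S^r$ of $S$ to $r$-forms as a derivation satisfies $S^r\ge s_r$, and $s_r\ge rs_1$.

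The Bochner curvature is defined by
$$\overline d\,\overline\delta+\overline\delta\,\overline d=\overline\nabla^*\overline\nabla+W^r\quad\text{on }\Omega^r(N).$$
We need two standard facts about it (see \cite{GM,P}). Let $\{E_k\}$ be an orthonormal frame with dual frame $\{E^k\}$.
\begin{enumerate}
\item[(W1)] Up to a sign convention, $W^r=\sum \overline R_{ijkl}\,E^i\wedge\iota_{E_j}\,E^k\wedge\iota_{E_l}$. In particular, it is linear in the curvature tensor.
\item[(W2)] If an algebraic curvature operator is diagonal in the basis $E_k\wedge E_l$, with eigenvalues $K_{kl}$, then the corresponding $W^r$ is diagonal in the basis $E^I$, $|I|=r$, with eigenvalues $\sum_{k\in I,\,l\notin I}K_{kl}$.
\end{enumerate}

Given $\phi\in\Omega^r(\Sigma)$, choose $\overline\phi$ with $\overline\delta\,\overline d\,\overline\phi=0$ and $i^*\overline\phi=\phi$. The Steklov operator of \cite{BS} sends $\phi$ to $\iota_\nu\overline d\,\overline\phi$. By \cite{Ka}, its restriction to co-closed forms has discrete spectrum, and the smallest eigenvalue is
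\begin{equation}\label{eq: sigma}
\sigma_{1,r}=\inf\left\{\frac{\int_N|\overline d\,\overline\phi|^2}{\int_\Sigma|i^*\overline\phi|^2}:\ \overline\phi\in\Omega^r(N),\ i^*\overline\phi\ne0,\ \delta i^*\overline\phi=0\right\}.
\end{equation}
If $r\ge1$ and $N$ is diffeomorphic to a ball, then $\sigma_{1,r}>0$. Indeed, a closed $r$-form on $N$ is then exact, and an exact co-closed form on $\Sigma$ vanishes. The first eigenvalue of the operator of Raulot and Savo is \cite{RS12}
\begin{equation}\label{eq: p}
p_{1,r}=\inf\left\{\frac{\int_N(|\overline d\,\overline\phi|^2+|\overline\delta\,\overline\phi|^2)}{\int_\Sigma|\overline\phi|^2}:\ \overline\phi\in\Omega^r(N),\ i^*\overline\phi\neq0,\ \iota_\nu\overline\phi=0\right\}.
\end{equation}

We use the following case of the Reilly formula for forms.

\begin{theorem}[{\cite[Theorem 3]{RS11}}]\label{thm: reilly}
If $\alpha\in\Omega^r(N)$, $r\ge1$, and $\iota_\nu\alpha=0$ on $\Sigma$, then
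$$\int_N\left(|\overline d\alpha|^2+|\overline\delta\alpha|^2-|\overline\nabla\alpha|^2\right)=\int_N\langle W^r\alpha,\alpha\rangle+\int_\Sigma\langle S^ri^*\alpha,i^*\alpha\rangle.$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm: lower}]
Let $\overline\phi$ be admissible in \eqref{eq: sigma}, and put $\phi=i^*\overline\phi$. By the Hodge--Morrey--Friedrichs decomposition \cite[Theorems 2.4.2 and 2.4.8]{Sch}, there are smooth forms $\alpha$ and $\gamma$ with
$$\overline\phi=\alpha+\overline d\gamma,\qquad \overline\delta\alpha=0\ \text{ on }N,\qquad \iota_\nu\alpha=0\ \text{ on }\Sigma.$$
Then $\overline d\alpha=\overline d\,\overline\phi$ and $i^*\alpha=\phi-d\,i^*\gamma$. As $\phi$ is co-closed, it is orthogonal to $d\,i^*\gamma$, so
$$\int_\Sigma|i^*\alpha|^2\ge\int_\Sigma|\phi|^2.$$
Now apply Theorem \ref{thm: reilly} to $\alpha$, together with the pointwise inequality $|\overline\nabla\alpha|^2\ge\frac1{r+1}|\overline d\alpha|^2$ of \cite{GM}. We obtain
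$$\frac r{r+1}\int_N|\overline d\,\overline\phi|^2\ \ge\ s_r\int_\Sigma|i^*\alpha|^2\ \ge\ s_r\int_\Sigma|\phi|^2,$$
which is the estimate. On the unit ball, the form $\overline\phi=\iota_x(dx^1\wedge\dots\wedge dx^{r+1})$ is admissible and has quotient $r+1$.
\end{proof}

\begin{remark}
Both steps have precedents. Raulot and Savo \cite{RS12} apply the Reilly formula and the inequality of \cite{GM} to the eigenform itself. In their problem $\overline\delta\alpha$ need not vanish, which accounts for the smaller constant in \eqref{eq: RS}. The replacement of $\overline\phi$ by a co-closed tangential primitive of $\overline d\,\overline\phi$ occurs in the proof of \cite[Theorem 2.4]{Kw}. The argument has no analogue for $r=0$.
\end{remark}

\section{Counterexamples}\label{sec: ex}

Let $n=m+q$ with $m,q\ge2$. For $(x,y)\in\mathbb R^m\times\mathbb R^q$, write $\rho=|x|$ and $t=|y|$. On the region $\{\rho\le R,\ t\le\pi/2\}$, we consider the metrics
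\begin{equation}\label{eq: metric}
g_\eps=d\rho^2+\beta(\rho)^2g_{\Sp^{m-1}}+\eps^2\left(w^2dt^2+b^2g_{\Sp^{q-1}}\right),
\end{equation}
where
\begin{equation}\label{eq: wb}
w=a(\rho)\,e^{\chi(t)\psi(\rho)},\qquad b=a(\rho)\,e^{-\chi(t)\psi(\rho)/(q-1)}\sin t .
\end{equation}
All the functions are smooth and independent of $\eps$. We assume that $\beta$ is odd and positive for $\rho>0$, with $\beta'(0)=1$, that $a$ is even with $0<a\le1$, and that $\psi$ and $\chi$ vanish near $0$, with $0\le\chi\le1$. Then $g_\eps$ is smooth. The density
\begin{equation}\label{eq: density}
wb^{q-1}=a^q\sin^{q-1}t
\end{equation}
does not depend on $\psi$.

We make two more standing assumptions:
\begin{enumerate}
\item[(F1)] for each fixed $\rho$, the fibre metric $w^2dt^2+b^2g_{\Sp^{q-1}}$ has sectional curvature at least $1/2$;
\item[(F2)] $b_t>0$ for $0<t<\pi/2$.
\end{enumerate}
For $\psi=0$, the fibre is a round hemisphere of radius $a\le1$. So if $\chi$ is fixed and $\chi'$ is supported in $(0,\pi/2)$, both assumptions hold as soon as $\sup|\psi|$ is small.

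We first compute the Bochner curvatures. Shrinking a positively curved fibre is a classical device; what matters here is the size of the error it leaves. Put
\begin{equation}\label{eq: KM}
\begin{aligned}
K_1&=-\frac{\beta''}\beta,& M_1&=-q\frac{a''}a-\frac q{q-1}\chi^2\psi'^2,\\
K_2&=\frac{1-\beta'^2}{\beta^2},& M_2&=-q\frac{\beta'a'}{\beta a},
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq: mu}
\mu=\frac{\psi'}{(q-1)w}\left(\chi'+q\chi\frac{b_t}b\right).
\end{equation}
For a nonempty set $J\subset\{1,\dots,m\}$ with $l$ elements, define
\begin{equation}\label{eq: D}
D_J=\begin{cases}
(m-l)K_1+(l-1)(m-l)K_2+M_1+(l-1)M_2&\text{if }1\in J,\\
l\left(K_1+(m-1-l)K_2+M_2\right)&\text{if }1\notin J.
\end{cases}
\end{equation}

\begin{lemma}\label{lem: W}
There is a constant $C_n$, depending only on $n$, with the following property. Let $1\le j\le n-1$ and $k\in\mathbb R$. Suppose that $D_J\ge k+C_n\sup\mu^2$ everywhere, for all $J$ with $|J|=j$ or $|J|=n-j$. Then $W^j\ge k$ for $g_\eps$ when $\eps$ is small enough.
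\end{lemma}

\begin{proof}
By continuity, it suffices to work where $\rho,t>0$. Take an orthonormal frame in which $e_1=\partial_\rho$, the vectors $e_2,\dots,e_m$ are tangent to $\Sp^{m-1}$, $f_1=\partial_t/(\eps w)$, and $f_2,\dots,f_q$ are tangent to $\Sp^{q-1}$. Call the $e_i$ horizontal and the $f_\alpha$ vertical.

The metric is a doubly warped product over the surface with metric $d\rho^2+\eps^2w^2dt^2$. For distinct $i,i'\ge2$ and for $\alpha\ge2$, the usual formulas give
\begin{align*}
K(e_1,e_i)&=K_1,& K(e_1,f_1)&=-\frac{w_{\rho\rho}}w,& K(e_1,f_\alpha)&=-\frac{b_{\rho\rho}}b,\\
K(e_i,e_{i'})&=K_2,& K(e_i,f_1)&=-\frac{\beta'w_\rho}{\beta w},& K(e_i,f_\alpha)&=-\frac{\beta'b_\rho}{\beta b}.
\end{align*}
By \eqref{eq: wb}, the sum of $K(e_i,f_\alpha)$ over $\alpha=1,\dots,q$ equals $M_1$ for $i=1$ and $M_2$ for $i\ge2$. The curvature of a vertical coordinate plane is $\eps^{-2}$ times its curvature in the fibre metric, plus a bounded term. The only off-diagonal entries of the curvature operator are those between $e_1\wedge f_\alpha$ and $f_1\wedge f_\alpha$ for $\alpha\ge2$. They equal
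$$-\frac1{\eps wb}\left(b_{\rho t}-\frac{w_\rho}wb_t\right)=\frac\mu\eps .$$

Split the curvature tensor into its diagonal and off-diagonal parts, and write accordingly $W^j=W_{\rm diag}+W_{\rm off}$. Call a basis $j$-form \emph{pure} if it has $0$ or $q$ vertical factors, and \emph{mixed} otherwise. By (W2) and (F1), the eigenvalue of $W_{\rm diag}$ on a mixed basis form is at least $\frac12\eps^{-2}-O(1)$.

A pure basis form, or its Hodge dual, is a product of horizontal covectors indexed by a set $J$ with $|J|=j$ or $|J|=n-j$. The sum in (W2) is unchanged when $I$ is replaced by its complement. Hence the eigenvalue of $W_{\rm diag}$ on this form is $D_J$.

Each off-diagonal component has one horizontal and three vertical indices. By (W1), the operator $W_{\rm off}$ changes the number of vertical factors by $\pm1$, and its norm is at most $c_n\mu_0/\eps$, where $\mu_0=\sup|\mu|$. Since $q\ge2$, it has no entries between pure forms.

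Write a $j$-form as $\omega=\omega_0+\omega_1$, with $\omega_0$ in the span of the pure forms and $\omega_1$ in the span of the mixed forms. For small $\eps$, we get
$$\langle(W^j-k)\omega,\omega\rangle\ge C_n\mu_0^2|\omega_0|^2-\frac{2c_n\mu_0}\eps|\omega_0||\omega_1|+\frac1{4\eps^2}|\omega_1|^2 .$$
This is nonnegative if $C_n=4c_n^2$.
\end{proof}

Next we choose the domain. Let $\theta(\rho)$ be smooth and even, with $\theta(0)<\pi/2$, $\theta'<0$ on $(0,R]$, and $\theta(R)=0$. The set $\{t\le\theta(\rho)\}$ is singular at $\rho=R$, so we round it off. Let $0<\tau<\theta(0)$ be so small that $\chi=0$ near $[0,\tau]$. Choose a smooth even function $\kappa$ with $\kappa(t)=t$ for $t\ge\tau$ and $\kappa''>0$ on $[0,\tau)$. Then $\kappa(0)>0$, and $0\le\kappa'\le1$ for $t\ge0$. Set
$$N=\{\kappa(t)\le\theta(\rho)\}.$$
This domain is smooth and strictly star-shaped in the coordinates $(x,y)$, so it is diffeomorphic to a ball. With $w$ and its derivatives evaluated at $(\rho,\theta(\rho))$, define the functions of $\rho$
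\begin{equation}\label{eq: UP}
U=-w\theta',\qquad P=U'+U\frac{w_\rho}w=-\left(w\theta''+2w_\rho\theta'+w_t\theta'^2\right).
\end{equation}

\begin{lemma}\label{lem: convex}
Suppose that $U\beta'/\beta\ge c$ and $P\ge c$ on $(0,R]$, where $c>0$. Then for fixed $\tau$, the principal curvatures of $\Sigma=\partial N$ with respect to $g_\eps$ are at least $c\eps(1-O(\eps^2))$.
\end{lemma}

\begin{proof}
At a point of $\Sigma$, either $t=\theta(\rho)$ and $\kappa'=1$, or $t\le\theta(\rho)\le\tau$ and $w=a(\rho)$. So $w$, $w_\rho$ and $w_t$ take the same values at $(\rho,t)$ as at $(\rho,\theta(\rho))$, and $\kappa'w_t=\kappa'^2w_t$.

Let $G=\kappa(t)-\theta(\rho)$ and $E=(\kappa'^2+\eps^2U^2)^{1/2}$. Then $|\overline\nabla G|=E/(\eps w)$, and $(\kappa'\partial_\rho+\theta'\partial_t)/E$ is a unit tangent vector of the profile curve of $\Sigma$. The Hessian of $G$ has the components
$$G_{;\rho\rho}=-\theta'',\qquad G_{;\rho t}=-\frac{w_\rho}w\kappa',\qquad G_{;tt}=\kappa''-\frac{w_t}w\kappa'-\eps^2ww_\rho\theta'.$$
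By symmetry, the principal curvatures are the curvature $k_1$ of the profile curve, $k_2=\nu(\log\beta)$ and $k_3=\nu(\log b)$. We find
\begin{gather*}
k_1=\frac\eps{E^3}\left(\kappa'^2P+\frac{U^2\kappa''}w+\eps^2U^3\frac{w_\rho}w\right),\\
k_2=\frac{\eps U\beta'}{E\beta},\qquad k_3=\frac1E\left(\frac{\kappa'b_t}{\eps wb}+\eps U\frac{b_\rho}b\right).
\end{gather*}
Since $E\le1+O(\eps^2)$, the bound for $k_2$ follows. By (F2) and $\kappa''(0)>0$, the function $\kappa'b_t/b$ has a positive lower bound on $\Sigma$. Hence $k_3\to\infty$ uniformly as $\eps\to0$.

For $k_1$, let $F=\kappa'^2+U^2\kappa''/(cw)$. This function is independent of $\eps$ and positive on $\Sigma$, because $\kappa'$ vanishes only at $t=0$, where $\kappa''>0$ and $U>0$. The bracket in the formula for $k_1$ is at least $cF-O(\eps^2)$, while $E^3\le(F+O(\eps^2))(1+O(\eps^2))$. The bound follows.
\end{proof}

Both eigenvalues are estimated with the same test form. Put
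$$V(\rho)=a^q\int_0^{\theta(\rho)}\sin^{q-1}t\,dt,\qquad A(\rho)=b(\rho,\theta(\rho))^{q-1}.$$

\begin{lemma}\label{lem: test}
For $(N,g_\eps)$, we have
\begin{align}
\frac{\sigma_{1,m-1}}\eps&\le m^2\,\frac{\int_0^RV\beta'^2\beta^{m-1}d\rho}{\int_0^RA\beta^{m+1}d\rho}+o(1),\label{eq: test1}\\
\lambda'_{1,m}&\le m^2\,\frac{\int_0^RA\beta'^2\beta^{m-1}d\rho}{\int_0^RA\beta^{m+1}d\rho}+o(1),\label{eq: test2}
\end{align}
where the terms $o(1)$ are independent of $\eps$ and tend to zero as $\tau\to0$.
\end{lemma}

\begin{proof}
The $(m-1)$-form
$$\overline\phi=\beta^m\vol_{\Sp^{m-1}}=(\beta/\rho)^m\iota_x(dx^1\wedge\dots\wedge dx^m)$$
is smooth, with $|\overline\phi|=\beta$ and $|\overline d\,\overline\phi|=m|\beta'|$. Let $s$ be arc length on the profile curve, oriented so that $\rho$ increases. The metric of $\Sigma$ is $ds^2+\beta^2g_{\Sp^{m-1}}+\eps^2b^2g_{\Sp^{q-1}}$. The Hodge dual of $\phi=i^*\overline\phi$ is therefore a function of $s$ times $ds\wedge\vol_{\Sp^{q-1}}$, and so $\phi$ is co-closed. Since $\Sigma$ is a sphere and $1\le m-1\le n-3$, it is co-exact. Hence $\lambda'_{1,m}\le\int_\Sigma|d\phi|^2/\int_\Sigma|\phi|^2$.

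The profile curve is a graph $t=T(\rho)$ with $T\le\theta$, and $T\to\theta$ as $\tau\to0$. On it we have $d\rho\le ds$, $|\phi|=\beta$ and $|d\phi|=m|\beta'|\,d\rho/ds$. Omit the common factor $|\Sp^{m-1}||\Sp^{q-1}|$, and write $A_\tau=b(\rho,T(\rho))^{q-1}$. Using \eqref{eq: density}, we obtain
\begin{align*}
\int_N|\overline d\,\overline\phi|^2&\le\eps^qm^2\int V\beta'^2\beta^{m-1}d\rho,\\
\int_\Sigma|d\phi|^2&\le\eps^{q-1}m^2\int A_\tau\beta'^2\beta^{m-1}d\rho,\\
\int_\Sigma|\phi|^2&\ge\eps^{q-1}\int A_\tau\beta^{m+1}d\rho .
\end{align*}
The lemma follows from \eqref{eq: sigma} and bounded convergence.
\end{proof}

We now prove the main result.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Take $m=r+1$ and $q=n-r-1$, so that $m,q\ge2$. The parameters will be chosen in the order $\eta$, $L$, $h$, $\tau$, $\eps$.

\smallskip
\emph{Step 1: the data.} Put $R_0=\sqrt2$, $\theta_0=1-\rho^2/2$, and
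$$V_0=\int_0^{\theta_0}\sin^{q-1}t\,dt,\qquad A_0=\sin^{q-1}\theta_0\qquad(0\le\rho\le R_0).$$
For small $\eta>0$, let $Y$ be smooth and nondecreasing, with $Y=0$ for $\rho\le R_0-2\eta$ and $Y=1$ for $\rho\ge R_0-\eta$. Let $Z=\int_0^\rho Y$ and
$$\Gamma=\int_0^{R_0}\rho^m\Big(\rho V_0Y'-(m-1)V_0Y-2(m-1)A_0Z\Big)d\rho .$$
Near $R_0$, the functions $V_0$ and $A_0$ are comparable to $(R_0-\rho)^q$ and $(R_0-\rho)^{q-1}$. So the first term contributes at least a constant times $\eta^q$, and the other two contribute $O(\eta^{q+1})$. Fix $\eta$ so small that $\Gamma>0$ and $\theta_0(R_0-\eta)>\eta$. Fix $\chi$ with $\chi=0$ for $t\le\eta/4$ and $\chi=1$ for $t\ge\eta/2$.

Let $h>0$ be small. Choose a smooth odd function $\beta$ on $[-2,2]$ such that
\begin{gather*}
\beta'=1\ \text{ near }0,\qquad\beta''\le0\ \text{ on }[0,h],\qquad\beta'(h)=\tfrac12,\\
\beta''=hY'\beta\ \text{ on }[h,2].
\end{gather*}
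Thus the base is a cone with a rounded tip, with a little negative radial curvature on the support of $Y'$. On $[0,2]$ we have $\frac12\le\beta'\le1$ and $\beta\le\rho$. On $[h,2]$ we have $\beta'=\frac12+O(h)$ and $\beta=\frac\rho2+O(h)$.

For a constant $L\ge1$ with $Lh\le1$, set
$$\ell=(m-1)hY+Lh^2\rho,\qquad a=\exp\Big(-\frac1q\int_0^\rho\ell\Big).$$
Finally, let $\psi=0$ on $[0,h]$ and $\psi=\log(2\beta')$ on $[h,2]$. This function is smooth and vanishes for $\rho\le R_0-2\eta$. The quantities $\ell$, $\psi$, $\psi'$ and $\mu$ are all $O(h)$, with constants independent of $L$. In particular, (F1) and (F2) hold for small $h$.

\smallskip
\emph{Step 2: the Bochner curvatures.} We have $K_1\ge-hY'$ and $K_2\ge0$. On the support of $Y'$, the function $K_2$ is bounded below by a positive constant. Hence $K_1+K_2\ge0$ everywhere when $h$ is small. Since $-qa''/a=\ell'-\ell^2/q$, we also have
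$$M_1\ge(m-1)hY'+(L-C)h^2,\qquad M_2=\frac{\ell\beta'}\beta\ge\frac L2h^2,$$
where $C$ is independent of $L$ and $h$.

It follows from \eqref{eq: D} that $D_J\ge(L-C)h^2$ if $1\in J$, and that $D_J\ge Lh^2/2$ if $1\notin J$ and $|J|\le m-2$. The only set not covered is $J=\{2,\dots,m\}$, which has $r$ elements. As $\mu^2=O(h^2)$, we can fix $L$ so large that $D_J\ge h^2+C_n\sup\mu^2$ for all other $J$. By Lemma \ref{lem: W},
\begin{equation}\label{eq: Wpos}
W^j\ge h^2\qquad\text{for }j\notin\{r,n-r\}
\end{equation}
when $\eps$ is small. From now on, constants may depend on $L$.

\smallskip
\emph{Step 3: the boundary.} Let $u=\beta/\beta'$, so that $u=\rho+O(h)$. Define $\theta$ by
$$\theta'=-\frac U{w(\rho,\theta)},\qquad\theta(0)=1,\qquad\text{where }U=u+2(m-1)hZ .$$
Here we set $w=a(\rho)$ for $t<0$. Near $\rho=0$, the right side is an odd function of $\rho$ alone, so $\theta$ is even. It is strictly decreasing for $\rho>0$, and $\theta=\theta_0+O(h)$. Hence it vanishes at a point $R=R_0+O(h)$, and $\chi(\theta)=1$ on the support of $Y'$.

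Clearly $U\beta'/\beta\ge1$. To estimate $P$, we use
$$u'=1-u\frac{\beta''}{\beta'},\qquad\frac{w_\rho}w=\chi\psi'-\frac\ell q .$$
On $[0,h]$, we have $U=u$, $\psi'=0$ and $\beta''\le0$, so $P\ge1-O(h^2)$. On $[h,R]$, we have $\chi(\theta)\psi'=\beta''/\beta'$, because both sides vanish outside the support of $Y'$. These terms therefore cancel in \eqref{eq: UP}, up to $O(h^2)$, and
$$P=1+(m-1)hY\Big(2-\frac uq\Big)+O(h^2)\ge1-O(h^2).$$
By Lemma \ref{lem: convex}, there is a constant $C'$, independent of $h$ and $\tau$, such that
\begin{equation}\label{eq: s1}
s_1\ge\eps(1-C'h^2)
\end{equation}
for all sufficiently small $\eps$.

\smallskip
\emph{Step 4: the eigenvalue.} By \eqref{eq: density}, $V'=-AU-\ell V$. Multiply by $\beta'\beta^m$ and integrate over $[0,R]$. The boundary terms vanish because $\beta(0)=0$ and $V(R)=0$. We get
\begin{multline*}
\int_0^RA\beta^{m+1}-m\int_0^RV\beta'^2\beta^{m-1}\\
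=\int_0^RV\beta^m(\beta''-\ell\beta')-2(m-1)h\int_0^RAZ\beta'\beta^m .
\end{multline*}
The interval $[0,h]$ contributes $O(h^m)=O(h^2)$ to the right side, since $\int_0^h|\beta''|=\frac12$. On the rest, substitute $\beta''=hY'\beta$, $V=V_0+O(h)$ and $A=A_0+O(h)$. The right side becomes
$$2^{-m-1}\Gamma h+O(h^2).$$
As $\Gamma>0$, the first term on the right of \eqref{eq: test1} is at most $m(1-\gamma h)$ for some $\gamma>0$ and all small $h$.

Fix $h$ so small that also $\gamma h>C'h^2$. By Lemma \ref{lem: test}, we can then fix $\tau$ so that
$$\sigma_{1,r}<m\eps(1-C'h^2)\qquad\text{for every }\eps>0.$$
Finally, fix $\eps$ so that \eqref{eq: Wpos} and \eqref{eq: s1} hold. Then $\sigma_{1,r}<(r+1)s_1$, and rescaling the metric so that $s_1=1$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: iff}]
If $j\in\{r,n-r\}$, apply Theorem \ref{thm: lower} with $s_r\ge rc$. Otherwise, apply Theorem \ref{thm: main}.
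\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: hodge}]
Take $m=r$ and $q=n-r$. Let $f\ge0$ be a nonzero smooth function with compact support in the interval
$$\{0<\rho<\pi/2:\ m\cos^2\rho>q\sin^2\rho\}.$$
Let $\chi=0$ for $t\le\frac12$ and $\chi=1$ for $t\ge1$. For small $h,\eta>0$, put
$$\beta=\sin\rho,\qquad a=\cos\rho,\qquad\psi=hf,\qquad\theta=\frac\pi2-\frac\eta{\cos\rho},$$
so that $R=\arccos(2\eta/\pi)$.

Here $K_1=K_2=1$, $M_2=q$, $M_1=q-O(h^2)$ and $\mu=O(h)$. The constants are independent of $\eta$, since $f$ has compact support. Thus $D_J=l(n-l)-O(h^2)$ when $|J|=l$. Lemma \ref{lem: W} gives, for small $\eps$,
\begin{equation}\label{eq: Wsphere}
W^j\ge j(n-j)(1-Ch^2)\qquad(1\le j\le n-1),
\end{equation}
with $C$ independent of $h$, $\eta$ and $\tau$.

If $\eta$ is small, then $\chi(\theta)=1$ on the support of $f$. Hence $U=\eta e^\psi\tan\rho$, and
$$\frac{U\beta'}\beta=\eta e^\psi,\qquad P=\eta e^\psi(1+2\psi'\tan\rho).$$
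Both are at least $\eta/2$ for small $h$. By Lemma \ref{lem: convex}, $\Sigma$ is strictly convex for small $\eps$.

As $\eta\to0$, we have $R\to\pi/2$ and $A\to e^{-hf}\cos^{q-1}\rho$. So the first term on the right of \eqref{eq: test2} tends to
$$mq+m\,\frac{\int_0^{\pi/2}e^{-hf}\,(\cos^q\rho\,\sin^m\rho)'\,d\rho}{\int_0^{\pi/2}e^{-hf}\cos^{q-1}\rho\,\sin^{m+1}\rho\,d\rho}.$$
The numerator vanishes at $h=0$. Its derivative in $h$ is negative there, because $(\cos^q\rho\,\sin^m\rho)'>0$ on the support of $f$. The limit is therefore at most $mq(1-\gamma h)$ for some $\gamma>0$ and all small $h$.

Fix $h$ so small that also $\gamma h>Ch^2$, and then choose $\eta$, $\tau$ and $\eps$ in this order. We obtain \eqref{eq: Wsphere}, strict convexity, and $\lambda'_{1,r}<r(n-r)(1-Ch^2)$. Multiplying the metric by a constant slightly less than $1-Ch^2$ gives the theorem.
\end{proof}

\begin{remark}
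If instead the curvature operator of $N$ is at least $1$ and $\Sigma$ is convex, then the curvature operator of $\Sigma$ is at least $1$ by the Gauss equation. In that case $\lambda'_{1,r}\ge r(n-r)$ by \cite{GM}. Theorem \ref{thm: hodge} shows that this conclusion is lost if one keeps only the lower bounds on all the $W^j$.
\end{remark}

\section{Some consequences and special cases}\label{sec: app}

Escobar's conjecture for functions fails among conformal deformations of the ball \cite{SWW}. For forms of positive degree, the situation is the opposite.

\begin{corollary}\label{cor: lcf}
Suppose that $\Ric\ge0$ and that the principal curvatures of $\Sigma$ are at least $c>0$. Then $\sigma_{1,1}\ge2c$. If, in addition, $n\ge3$ and $g$ is locally conformally flat, then $\sigma_{1,r}\ge(r+1)c$ for all $1\le r\le n-1$.
\end{corollary}

\begin{proof}
The first statement is Theorem \ref{thm: lower} with $r=1$. If $g$ is locally conformally flat, its curvature operator is diagonal in an eigenframe of $\Ric$. By (W2), the eigenvalues of $W^r$ are
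$$\frac{n-2r}{n-2}\sum_{k\in I}\Ric(E_k,E_k)+\frac{r(r-1)}{(n-1)(n-2)}\,\mathrm{Scal},\qquad|I|=r.$$
They are nonnegative for $r\le n/2$. By Hodge duality, $W^r\ge0$ for all $r$, and Theorem \ref{thm: lower} applies.
\end{proof}

\begin{remark}
Equality in Theorem \ref{thm: lower} does not force $N$ to be flat. For $n\ge4$, take the Ricci-flat Schwarzschild metric
$$F\,d\vartheta^2+F^{-1}d\rho^2+\rho^2g_{\Sp^{n-2}},\qquad F=1-\rho^{3-n},$$
on $\{1\le\rho\le\rho_0\}$, where $\vartheta$ has period $4\pi/(n-3)$. The principal curvatures of the boundary are $F'/(2\sqrt F)$ and $\sqrt F/\rho$, evaluated at $\rho_0$. The first is the smaller one if $\rho_0^{n-3}\ge(n-1)/2$. The form $F\,d\vartheta$ is admissible in \eqref{eq: sigma} and has quotient $F'/\sqrt F$. Hence $\sigma_{1,1}=2s_1$ for all such $\rho_0$.
\end{remark}

We end with the operator of Raulot and Savo. Here too, the extremal behaviour in low degrees comes from thin domains.

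\begin{theorem}\label{thm: spindle}
Let $1\le r\le n-2$. There are smooth convex domains $\Omega_\eps\subset\mathbb R^n$ such that, as $\eps\to0$,
$$s_1\ge\frac\eps{\sqrt{1+\eps^2}},\qquad s_{r+1}\ge\frac2{\eps\sqrt{1+\eps^2}},\qquad p_{1,r}\le\left(\frac{n-r+1}{n-r}+o(1)\right)r\eps .$$
In particular, the constant in \eqref{eq: RS} cannot be increased, even if $s_r$ is replaced by $rs_1$.
\end{theorem}

\begin{proof}
Let $q=n-r$. For $(x,y)\in\mathbb R^r\times\mathbb R^q$, put
$$a=\frac{1-|x|^2}2,\qquad z=\sqrt{|y|^2+\eps^4},\qquad\Omega_\eps=\{z-\eps a\le0\}.$$
On $\Omega_\eps$, we have $a\ge\eps$ and $z\le\eps/2$. The gradient of $z-\eps a$ has length at most $\sqrt{1+\eps^2}$. Its Hessian has the eigenvalue $\eps$ on $\mathbb R^r$, the eigenvalue $\eps^4/z^3\ge8\eps$ in the direction of $y$, and the eigenvalue $1/z\ge2/\eps$ in the $q-1$ directions of $\mathbb R^q$ orthogonal to $y$. These last directions are tangent to the boundary. So all the principal curvatures are at least $\eps/\sqrt{1+\eps^2}$, and all but $r$ of them are at least $2/(\eps\sqrt{1+\eps^2})$.

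Let $v=dx^1\wedge\dots\wedge dx^r$ and
$$\overline\phi=\Big(a-\frac{\eps^2}a\Big)v-(y\cdot dy)\wedge\iota_xv .$$
On the boundary, $|y|^2=\eps^2(a^2-\eps^2)$, and the normal is proportional to $y\cdot\partial_y+\eps^2a\,x\cdot\partial_x$. It follows that $\iota_\nu\overline\phi=0$. Also,
$$\overline d\,\overline\phi=r\,(y\cdot dy)\wedge v,\qquad\overline\delta\,\overline\phi=\Big(q+1+\frac{\eps^2}{a^2}\Big)\iota_xv .$$
Let $B_q$ be the volume of the unit ball in $\mathbb R^q$. Integrating first in $y$ and using bounded convergence, we obtain
\begin{align*}
\int_{\Omega_\eps}\left(|\overline d\,\overline\phi|^2+|\overline\delta\,\overline\phi|^2\right)&=B_q\,\eps^q\Big((q+1)^2\int_{|x|<1}a^q|x|^2dx+o(1)\Big),\\
\int_{\partial\Omega_\eps}|\overline\phi|^2&\ge qB_q\,\eps^{q-1}\Big(\int_{|x|<1}a^{q+1}dx+o(1)\Big).
\end{align*}
The divergence theorem, applied to $a^{q+1}x$, gives $(q+1)\int a^q|x|^2=r\int a^{q+1}$. By \eqref{eq: p}, we conclude that $p_{1,r}\le(\frac{q+1}q+o(1))r\eps$.
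\end{proof}

\begin{remark}
Kwong \cite[Remark 3(3)]{Kw} suspected that $2p_{1,r-1}>s_r$ under the assumptions of his Theorem 2.4 with $W^r\ge0$. This would extend Escobar's estimate for functions \cite{E97}. Theorem \ref{thm: spindle}, applied in degree $r-1$, shows that it fails for every $2\le r\le n-1$: the ratio $p_{1,r-1}/s_r$ can be arbitrarily small on convex domains in $\mathbb R^n$.
\end{remark}

\end{document}
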